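\documentclass{amsart}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dt}{\Delta t}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tL}{\widetilde{\mathbf{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
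\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stability of RBF-FD with Hyperviscosity]{Stability of RBF-FD with Hyperviscosity for Hyperbolic Equations on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that radial basis function finite differences (RBF-FD) with hyperviscosity are stable and convergent for hyperbolic systems on closed surfaces. The point cloud may be any quasi-uniform set, and the stencils have a sufficiently large size that does not depend on the spacing $h$. With hyperviscosity $\gamma h^{2k-1}(-\Delta)^k$, a suitable explicit Runge--Kutta method of order $q$ (such as the classical one), and time steps proportional to $h$, the scheme is stable in the discrete $L^2$ norm and has error $O(h^{2k-1}+\dt^q)$. The error bound extends to smooth solutions of quasilinear symmetrizable systems, including the shallow water equations. We also show that the same hyperviscosity stabilizes every local meshfree gradient of order $2k$, and that the scaling $h^{2k-1}$ cannot be reduced. The proof rests on a counterpart for point clouds of Kreiss's theorem on dissipative difference schemes, in which a smoothing estimate over a time of order $h$ replaces the condition on the symbol.
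\end{abstract}

\maketitle

\section{Introduction}

Transport and wave propagation on curved surfaces are modelled by hyperbolic partial differential equations (PDEs), such as the shallow water equations on the sphere. Meshfree methods can solve these equations to high order on a point cloud. However, the meshfree methods used for large simulations are not the ones for which convergence has been proved.

\citet{venn24} proved arbitrarily high-order convergence of a norm-minimizing Fourier extension method for linear surface PDEs. Its matrices are dense. For large time-dependent problems, the usual choice is the sparse radial basis function finite difference (RBF-FD) method, and Venn and Ruuth point out that its stability under time-stepping is unknown. The question is most pressing for hyperbolic equations. On scattered points, the RBF-FD gradient is not skew-symmetric and typically has spurious growing modes. The standard remedy, due to \citet{fornb11}, is to add \emph{hyperviscosity}: a small multiple of an approximation to $(-\Delta)^k$. It has been used for shallow water flow \citep{flyer12}, with polyharmonic splines and polynomials \citep{flyer16,shank18}, and on general surfaces \citep{shank20}. Its coefficient is chosen by experiment or from a model of the spurious growth. We know of no proof that it stabilizes the scheme.

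Existing theory covers other situations. On Cartesian grids, \citet{kreis64} showed that dissipation of order $2k$ and accuracy of order $2k-1$ give stability for symmetric schemes, and \citet{stran64} passed from linear stability to nonlinear convergence. Kreiss's theorem is stated and proved in terms of the symbol of the scheme, which does not exist on a point cloud. Global RBF collocation has an imaginary spectrum for certain special flows \citep{platt06,flyer07}. Energy estimates are available for modified methods based on oversampling \citep{tomin21} or summation by parts \citep{hicke24}. For elliptic operators, \citet{erb23} analyze RBF-FD on spheres with stencils that grow under refinement, and \citet{hange26} study the spectra of global kernel differentiation matrices. \citet{lower26} prove consistency estimates for RBF-FD on surfaces, while stability constants for RBF-FD collocation are still measured numerically \citep{catta26}.

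We prove that polyharmonic RBF-FD with hyperviscosity is stable on all sufficiently fine quasi-uniform point clouds on a closed surface of any dimension and codimension, with a stencil size independent of the spacing. The result, Theorem \ref{thm:main}, covers systems, variable coefficients, and explicit Runge--Kutta time-stepping. It gives convergence at the order of the truncation error, also for smooth solutions of nonlinear equations. Furthermore, the gradient can be replaced by any sufficiently accurate local formula if the hyperviscosity coefficient is large enough.

The proof has two parts. Proposition \ref{prop:crit} applies to any consistent scheme. It shows that a smoothing estimate over a fixed number of cell-crossing times implies stability up to the final time. Propositions \ref{prop:flat}, \ref{prop:local}, and \ref{prop:short} then establish this estimate for RBF-FD. Section \ref{sec:ex} treats the shallow water equations and shows that weaker hyperviscosity can fail.

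Several ingredients come from earlier work. We use the modified equation of \citet{warmi74} and Strang's linearization argument. The identity (\ref{eq:orth}) expresses spline collocation as a Galerkin method in a high-order norm. This idea goes back to \citet{arnol83}, and it also underlies the spectral results on global collocation cited above. Lemma \ref{lem:int} is a fractional-order relative of the decay estimates of \citet{matve92} and \citet{hange10}.

\section{Preliminaries}

Throughout, $S\subset\R^D$ is a smooth compact $d$-dimensional submanifold without boundary. The Cartesian components of the surface gradient $\nabla_S$ are $\partial^S_1,\dots,\partial^S_D$, and $B(x,a)$ is a closed Euclidean ball. We fix numbers $\rho,K\ge1$ and positive integers $k,\beta,\ell$, set
\[
p=2k+1,\qquad m=(\beta+d)/2,\qquad \kappa(t)=(1+t)^{-p/(2k)},
\]
and assume that
\begin{equation}\label{eq:param}
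p>d/2,\qquad \beta\ge p,\qquad \ell\ge\max\{2k,\lfloor\beta/2\rfloor\}.
\end{equation}
The first condition is automatic for $d\le5$. The second gives $m-k>d/2$ and $2m\ge p+d$. The function $\kappa$ is integrable on $[0,\infty)$ and satisfies $\kappa*\kappa\le C\kappa$. Scalar operators act on vector-valued functions componentwise, and we omit the restriction of a function to a point set when it is clear from the context.

\subsection{Polyharmonic Interpolation on a Stencil}\label{sub:phs}

Let $\phi(z)=|z|^\beta$ for odd $\beta$ and $\phi(z)=|z|^\beta\log|z|$ for even $\beta$. Let $\Pi_\ell$ be the space of polynomials of degree at most $\ell$ on $\R^d$. Data on a finite $\Pi_\ell$-unisolvent set $Y$ have a unique \emph{stencil interpolant}
\[
\psi=\phi*\mu+P,\qquad P\in\Pi_\ell,\qquad \mu=\sum_{y\in Y}c_y\delta_y\ \text{ annihilating }\Pi_\ell .
\]
This interpolation reproduces $\Pi_\ell$ and commutes with rigid motions and dilations. The generalized Fourier transform of $\phi$, of order $\ell+1$, is a multiple of $|\xi|^{-2m}$. After multiplying $\phi$ by a non-zero constant, which does not change $\psi$, we therefore have
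\begin{equation}\label{eq:ft}
\langle\psi,\mu\rangle=\int|\xi|^{-2m}|\hat\mu|^2,\qquad
\widehat{\partial^\alpha\psi}=(\ii\xi)^\alpha|\xi|^{-2m}\hat\mu\quad\text{for }|\alpha|>\ell .
\end{equation}
For these facts, see \citet[Ch.~8, in particular Thms.~8.16 and 8.17]{wendl04}.

Let $\cY_R$ be the family of $\frac12$-separated sets $Y\subset B(0,KR)$ such that every point of $B(0,R/4)$ is within $\rho$ of $Y$. There is $R_1\ge4\rho$ such that
\begin{equation}\label{eq:norming}
\sup_{B(0,R)}|P|\le C\max_Y|P|\qquad\text{for }P\in\Pi_\ell,\ Y\in\cY_R,\ R\ge R_1 .
\end{equation}
Indeed, equivalence of norms on $\Pi_\ell$ and the mean value theorem bound the left side by $C\max_Y|P|+C\rho R^{-1}\sup_{B(0,R)}|P|$. In particular, these sets are unisolvent. Since $\phi\in C^{2k}$, the weights that express $\partial^\alpha\psi(0)$, $|\alpha|\le2k$, in terms of the data depend continuously on the points. By compactness, they are bounded and uniformly continuous on $\cY_R$ for each fixed $R\ge R_1$.

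\subsection{RBF-FD on Surfaces}

\begin{definition}
A \emph{point cloud with spacing $h$} is a finite set $X\subset S$ whose points are at least $h$ apart, such that every point of $S$ is within $\rho h$ of $X$. We set $\norm{u}_X^2=h^d\sum_{x\in X}|u(x)|^2$. \emph{Stencils of radius $R$} are sets $X_x$, for $x\in X$, with
\[
X\cap B(x,Rh)\subset X_x\subset X\cap B(x,KRh).
\]
\end{definition}

For example, the $n$ nearest neighbours of each point qualify, with $R$ proportional to $n^{1/d}$ and $K$ proportional to $\rho$. Any finite set with fill distance $h$ contains a point cloud with $\rho=2$, namely a maximal $h$-separated subset.

We use the tangent plane form of RBF-FD \citep{deman06,gunde20,wrigh22}. Let the columns of $Q_x$ be an orthonormal basis of $T_xS$, and let $\pi_x(y)=Q_x^T(y-x)$. For $R\ge R_1$ and small $h$, the set $h^{-1}\pi_x(X_x)$ belongs to $\cY_R$.

\begin{definition}
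Given $u$ on $X$, let $\psi_x$ be the stencil interpolant of the values $u(y)$ at the points $\pi_x(y)$, $y\in X_x$. The \emph{RBF-FD gradient} and the \emph{hyperviscosity matrix} are
\[
(\bG u)(x)=Q_x\nabla\psi_x(0),\qquad(\bH u)(x)=\big((-\Delta)^k\psi_x\big)(0).
\]
\end{definition}

Neither depends on the choice of basis. We will also allow other gradients.

\begin{definition}
A matrix $\bG=(\bG_1,\dots,\bG_D)$ is an \emph{admissible gradient} with constant $C_G$ if its entries are at most $C_G/h$ in size, vanish for $|x-y|>C_Gh$, and satisfy, for all smooth $w$ and all $x\in X$,
\begin{equation}\label{eq:Gcons}
|(\bG w)(x)-\nabla_Sw(x)|\le C_Gh^{2k}\norm{w}_{C^p(S\cap B(x,C_Gh))}.
\end{equation}
\end{definition}

By Taylor's theorem, any local formula with weights $O(1/h)$ that is exact on $\Pi_{2k}$ in tangent coordinates is admissible. This includes the RBF-FD gradient and least squares formulas. Similarly, $\bH$ has entries $O(h^{-2k})$, and
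\begin{equation}\label{eq:Hcons}
|(\bH w)(x)-(-\Delta_S)^kw(x)|\le C\big(h\norm{w}_{C^p}+\norm{w}_{C^{2k-1}}\big),
\end{equation}
with norms taken over $S\cap B(x,2KRh)$. The last term appears because $\Delta^k$ in the coordinates $\pi_x$ agrees with $\Delta_S^k$ at $x$ only up to lower-order derivatives.

\subsection{Sampling Inequalities}

On $\R^d$, we write $\norm{f}_j^2=\int(1+|\xi|^2)^j|\hat f|^2$ and $|f|_j^2=\int|\xi|^{2j}|\hat f|^2$ for real $j$. The letter $Z$ always denotes a $\frac12$-separated subset of $\R^d$ such that every point of $\R^d$ is within $\rho$ of $Z$, and $\norm{\cdot}_Z$ is the $\ell^2(Z)$ norm. Let $\cM$ be the space of measures $\sum_{z\in Z}c_z\delta_z$ with $c\in\ell^2(Z)$. The next lemma is standard \citep[compare][]{narco05}.

\begin{lemma}\label{lem:samp}
Let $j>d/2$. The following hold with constants independent of $Z$.
\begin{enumerate}
\item[(a)] $\sum_{z\in Z}\sup_{B(z,a)}|f|^2\le C_a\norm{f}_j^2$.
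\item[(b)] There is a linear map $\cB$ with $\cB u=u$ on $Z$ and $\norm{\cB u}_i\le C_i\norm{u}_Z$ for all $i$.
\item[(c)] $\norm{f}_0\le C(\norm{f}_Z+|f|_j)$ for $f\in H^j$.
\item[(d)] $C^{-1}\norm{c}_Z\le\norm{\sum c_z\delta_z}_{-j}\le C\norm{c}_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Sobolev inequality summed over unit cubes. For (b), use translates of one narrow bump function. Part (d) is dual to (a) and (b). For (c), write $f=f_1+f_2$, where $f_2$ contains the frequencies $|\xi|\le\delta\le1$. The mean value theorem and (a) give $\norm{f_2}_0\le C\norm{f_2}_Z+C\delta\norm{f_2}_0$. Fix $\delta$ small enough to absorb the last term, and use $\norm{f_1}_0+\norm{f_1}_Z\le C_\delta|f|_j$.
\end{proof}

On $S$, let $J=(1-\Delta_S)^{1/2}$ and $\norm{w}_j=\norm{J^jw}_{L^2(S)}$. Take a fixed partition of unity subordinate to charts, rescale by $h$, and complete the image of $X$ to a set $Z$ by adding points away from the support of the cutoff. For small $h$ and integers $j>d/2$, Lemma \ref{lem:samp} then gives
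\begin{align}
\Big(h^d\sum_{x\in X}\sup_{S\cap B(x,ah)}|w|^2\Big)^{1/2}&\le C_a\big(\norm{w}_0+h^j\norm{w}_j\big),\label{eq:Sup}\\
\norm{w}_0&\le C\big(\norm{w}_X+h^j\norm{w}_j\big).\label{eq:Slow}
\end{align}
There is also a bump extension $\cB$ from $X$ to $S$ with $h^i\norm{\cB u}_i\le C_i\norm{u}_X$ for all $i\ge0$. We set $\tn{w}=\norm{w}_0+h^p\norm{w}_p$.

\begin{definition}
The \emph{roughness} of a function $u$ on $X$ is the norm $[u]$ given by
\[
[u]^2=\min_{w\in H^p(S)}\big(\norm{u-w}_X^2+h^{2p}\norm{w}_p^2\big).
\]
\end{definition}

It plays the role of undivided differences of order $p$. Clearly $[u]\le\norm{u}_X$ and $[w|_X]\le h^p\norm{w}_p$.

\begin{lemma}\label{lem:ext}
There is a linear map $\cR$ into $C^\infty(S)$ such that $\cR u=u$ on $X$ and
\[
\tn{\cR u}\le C\norm{u}_X,\qquad h^j\norm{\cR u}_j\le C_j[u]\ \ (j\ge p),\qquad\tn{w-\cR w}\le Ch^p\norm{w}_p .
\]
\end{lemma}

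\begin{proof}
Let $w_u$ be the minimizer in the definition of $[u]$, which is linear in $u$. Let $\bar w_u$ be its spectral projection onto $\{J\le1/h\}$. Then $\tn{w_u-\bar w_u}\le2[u]$, so $\norm{u-\bar w_u}_X\le C[u]$ by (\ref{eq:Sup}). Hence $\cR u=\bar w_u+\cB(u-\bar w_u)$ satisfies the second estimate. The other two follow from it and (\ref{eq:Slow}), since $w-\cR w$ vanishes on $X$.
\end{proof}

\subsection{Global Splines}

Let $\Lambda=(-\Delta)^m$ be the Fourier multiplier $|\xi|^{2m}$ on $\R^d$. By homogeneity and rotation invariance, its convolution kernel away from the origin is a multiple of $|y|^{-d-2m}$. The multiple is zero when $m$ is an integer. We need the splines of \citet{ducho77} on the infinite set $Z$.

\begin{lemma}\label{lem:spl}
For each $F\in H^{k-m}$, there is a unique $e\in H^m$ such that $e=0$ on $Z$ and $\Lambda e-F\in\cM$. It satisfies $\norm{e}_{m+k}\le C\norm{F}_{k-m}$. Consequently, each $u\in\ell^2(Z)$ has a unique interpolant $\cI u\in H^m$ with $\Lambda\cI u\in\cM$, and
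\begin{equation}\label{eq:spl}
\norm{\cI u}_{m+k}\le C\norm{u}_Z,\qquad\norm{f-\cI f}_{m+k}\le C\norm{\Lambda f}_{k-m}\quad(f\in H^{m+k}).
\end{equation}
\end{lemma}

\begin{proof}
Let $H^m_Z$ be the subspace of $H^m$ that vanishes on $Z$. An element of $H^{-m}$ annihilates $H^m_Z$ exactly when it lies in $\cM$, because it then takes the same value on $f$ and on $\cB(f|_Z)$. By Lemma \ref{lem:samp}(c), $|\cdot|_m$ is an equivalent norm on $H^m_Z$. The Riesz representation theorem gives a unique $e$, with $\norm{e}_m\le C\norm{F}_{-m}$. Since $m-k>d/2$, Lemma \ref{lem:samp}(d) shows that $\norm{\cdot}_{-m}$ and $\norm{\cdot}_{k-m}$ are equivalent on $\cM$. Thus $\norm{\Lambda e}_{k-m}\le C\norm{F}_{k-m}$, which bounds $\norm{e}_{m+k}$. For (\ref{eq:spl}), take $F=\Lambda\cB u$ and set $\cI u=\cB u-e$; then take $F=\Lambda f$.
\end{proof}

The flat counterpart of the roughness will be
\[
|s|_*^2=\int_{|\xi|\le1}|\xi|^{2p}|\hat s|^2+\int_{|\xi|>1}|\xi|^{2m+2k}|\hat s|^2 .
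\]
We write $s=s^{\rm lo}+s^{\rm hi}$ for the corresponding splitting at $|\xi|=1$.

\section{The Scheme \& Its Analysis}

\subsection{Setting up the Scheme}

Consider the system
\begin{equation}\label{eq:pde}
\partial_tv+\sum_{i=1}^DA_i(x,t,v)\,\partial_i^Sv=f(x,t,v)\qquad\text{on }S,
\end{equation}
where $A_i$ and $f$ are smooth on $S\times\R\times\mathcal O$ and $\mathcal O\subset\R^M$ is open. We assume that it is \emph{symmetrizable}: there is a smooth, symmetric, positive definite matrix $\Sigma(x,t,v)$ such that each $\Sigma A_i$ is symmetric. We call it \emph{linear} if $\mathcal O=\R^M$, the $A_i$ do not depend on $v$, and $f$ is affine in $v$. Its discretization in space is
\begin{equation}\label{eq:semi}
\dot u+\sum_{i=1}^DA_i(x,t,u)\,\bG_iu+\gamma h^{2k-1}\bH u=f(x,t,u)\qquad\text{on }X .
\end{equation}

We advance (\ref{eq:semi}) by an explicit Runge--Kutta method of order $q\ge1$, and write $u^n$ for the result at time $t_n=n\dt$. We require its stability polynomial $r$ to satisfy
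\begin{equation}\label{eq:rk}
|r(\ii y)|\le1+Cy^{2k}\qquad\text{for small real }y .
\end{equation}
The classical third- and fourth-order methods satisfy (\ref{eq:rk}) for every $k$, since they have $|r(\ii y)|\le1$ near zero. So does any method with $q\ge2k-1$.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:param}) and (\ref{eq:rk}), and let $v$ be a smooth solution of (\ref{eq:pde}) on $S\times[0,T]$. There are thresholds $R_0(\gamma)$, $R_0$, and $\gamma_0(C_G)$, independent of $h$ and of the point cloud, with the following property. Fix $R$ and $\gamma$, and suppose that either
\begin{enumerate}
\item[(a)] $\bG$ is the RBF-FD gradient, $\gamma>0$ is arbitrary, and $R\ge R_0(\gamma)$; or
\item[(b)] $\bG$ is any admissible gradient with constant $C_G$, $\gamma\ge\gamma_0(C_G)$, and $R\ge R_0$.
\end{enumerate}
Then there are $h_0,\lambda_0,c,C>0$ such that the following hold for every point cloud with spacing $h\le h_0$, all stencils of radius $R$, all $0<\dt\le\lambda_0h$, and all $t_n\le T$.
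\begin{enumerate}
\item[(i)] If the system is linear and $f(x,t,0)=0$, then $\norm{u^n}_X\le C\norm{u^0}_X$ for every $u^0$.
\item[(ii)] Let $\epsilon=\norm{u^0-v(0)}_X+h^{2k-1}+\dt^q$. If the system is linear, or if $\epsilon\le ch^{1+d/2}$, then $u^n$ is defined and
\[
\norm{u^n-v(t_n)}_X\le C\epsilon .
\]
\end{enumerate}
\end{theorem}

With exact initial values and small $h$, the condition on $\epsilon$ holds whenever $2k-1$ and $q$ exceed $1+d/2$. For $d\le3$, it is enough that $k\ge2$ and $q\ge3$. In case (b), $R$ refers only to the stencils of $\bH$. In both cases, a time step costs $O(\#X)$ operations.

\subsection{The Modified Equation}\label{sub:mod}

Until Subsection \ref{sub:proof}, we evaluate $A_i$ and $\Sigma$ along the solution $v$, so that they are smooth functions of $(x,t)$. In this subsection and the next, $h$ and $\lambda=\dt/h$ are small, and constants may depend on $\gamma$, $R$, and $C_G$, but not on $X$, $h$, or $\dt$. Let
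\[
\cA(t)=\sum_iA_i\partial_i^S,\qquad\bL(t)=\sum_iA_i\bG_i+\gamma h^{2k-1}\bH .
\]
Each row and column of $h\bL$ has a bounded number of non-zero entries, all of bounded size. So $h\bL$ is bounded in $\norm{\cdot}_X$ and in the maximum norm. Expand $-\log r(-z)=\sum_{l\ge1}\vartheta_lz^l$ near zero, where $\vartheta_1=1$, and define
\[
\tL=\sum_{l=1}^\infty\vartheta_l\dt^{l-1}\bL^l,\qquad
\cP=\sum_{l=1}^{2k}\vartheta_l\dt^{l-1}\cA^l+\gamma h^{2k-1}(-\Delta_S)^k .
\]
The series converges for small $\lambda$, and
\begin{equation}\label{eq:log}
r(-\dt\bL)=e^{-\dt\tL},\qquad\norm{h\tL-h\bL}\le C\lambda,\qquad\norm{h\,\partial_t\tL}\le C .
\end{equation}
We allow $\dt=0$, which gives $\tL=\bL$. Let $E(t,t')$ be the solution operator, from time $t'$ to time $t$, of the modified equation $\partial_tw+\cP w=0$.

\begin{lemma}\label{lem:E}
For $0\le t'\le t\le T$ and $j\ge0$,
\[
\norm{E(t,t')w}_j\le C_j\norm{w}_j,\qquad h^p\norm{E(t,t')w}_p\le C\kappa\Big(\frac{t-t'}h\Big)\tn{w}.
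\]
\end{lemma}

\begin{proof}
We use the elementary calculus of pseudodifferential operators \citep[see][]{taylo81}. Let $(\cdot,\cdot)_\Sigma$ be the $L^2$ inner product weighted by $\Sigma$. Since each $\Sigma A_i$ is symmetric, $\cA$ differs from its skew-adjoint part $\cA_\circ$ by an operator of order zero. If $w(t)$ solves the modified equation, then $\tilde w=J^jw$ satisfies
\[
\partial_t\tilde w+\sum_{l=1}^{2k}\vartheta_l\dt^{l-1}\cA_\circ^l\tilde w+\gamma h^{2k-1}(-\Delta_S)^k\tilde w=\sum_{l=1}^{2k}\dt^{l-1}\mathcal T_l\tilde w,
\]
where $\mathcal T_l$ has order $l-1$, because $J$ is scalar. Take the inner product with $\tilde w$. For any $\delta>0$, the right side contributes at most
\[
C_j\sum_{l=1}^{2k}h^{l-1}\norm{\tilde w}_{(l-1)/2}^2\le C_{j,\delta}\norm{\tilde w}_0^2+\delta h^{2k}\norm{\tilde w}_k^2 .
\]

The polynomial $\Theta(y)=\operatorname{Re}\sum_{l\le2k}\vartheta_l(\ii y)^l$ is the Taylor polynomial of degree $2k$ of $-\log|r(\ii y)|$. By (\ref{eq:rk}), $\Theta(y)+Cy^{2k}$ is non-negative on $\R$ for some $C$, so it is a sum of squares of real polynomials. Substituting the symmetric operator $-\ii\dt\cA_\circ$ for $y$, we see that the sum on the left contributes at least $-C\dt^{2k-1}\norm{\tilde w}_k^2$. G\aa rding's inequality for $\Sigma(-\Delta_S)^k$ now gives, for small $\lambda$ and $\delta$,
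\[
\frac{d}{dt}(\tilde w,\tilde w)_\Sigma+ch^{2k-1}\norm{\tilde w}_k^2\le C_j\norm{\tilde w}_0^2 .
\]

The same coercivity shows that the equation is strongly parabolic, so $E$ exists. Gronwall's inequality gives the first estimate, together with $h^{2k-1}\int_{t'}^t\norm{w}_{j+k}^2\le C_j\norm{w(t')}_j^2$. Combining the two yields
\[
\norm{E(t,t')w}_{j+k}\le C_j\big(h^{2k-1}(t-t')\big)^{-1/2}\norm{w}_j .
\]
Apply this on three equal subintervals and interpolate, using $p\le3k$. We obtain $h^p\norm{E(t,t')w}_p\le C((t-t')/h)^{-p/(2k)}\norm{w}_0$. This proves the second estimate for $t-t'\ge h$. For $t-t'\le h$, it follows from the first.
\end{proof}

Next, let $\cN_j(w)=h\norm{w}_0+h^p\norm{w}_p+h^j\norm{w}_j$ and $\cN=\cN_{p^2+d}$. By interpolation, $\cN_j(w)$ bounds $h^i\norm{w}_i$ for $p\le i\le j$, and it bounds $h^{i+1}\norm{w}_i$ for $0\le i\le j$.

\begin{lemma}\label{lem:cons}
There is a constant $C_0$ such that, for all smooth $w$ and $0\le t\le T$,
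\begin{equation}\label{eq:cons}
h\norm{\tL(t)w-\cP(t)w}_X\le C_0\,\cN(w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP_0=\cA+\gamma h^{2k-1}(-\Delta_S)^k$. From (\ref{eq:Gcons}), (\ref{eq:Hcons}), and (\ref{eq:Sup}) with $j=d$, we get $h\norm{\bL w-\cP_0w}_X\le C\cN_{p+d}(w)$. Also, $\cN_j(h\cP_0w)\le C\cN_{j+2k}(w)$ for $j\ge p$. Since $h\bL$ is bounded, telescoping gives
\[
\norm{(h\bL)^lw-(h\cP_0)^lw}_X\le C\cN(w)\qquad(1\le l\le p).
\]
The operator $(h\cP_0)^p$, and the differences $(h\cP_0)^l-(h\cA)^l$ for $2\le l\le2k$, are sums of terms $h^i\mathcal T$ in which $\mathcal T$ is a differential operator of order $i$ and $p\le i\le2kp$. By (\ref{eq:Sup}), each such term satisfies $\norm{h^i\mathcal Tw}_X\le C\cN(w)$. This handles the first $2k$ terms of $h\tL=\sum_l\vartheta_l\lambda^{l-1}(h\bL)^l$. The rest of the series contributes at most $C\norm{(h\bL)^pw}_X\le C\cN(w)$.
\end{proof}

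\subsection{A Short-Time Criterion for Stability}

The next result uses nothing about the scheme except (\ref{eq:cons}).

\begin{proposition}\label{prop:crit}
Let $\tL(t)$ be any continuous family of matrices that satisfies (\ref{eq:cons}), and let $\bU(t,t')$ be the solution operator of $\dot u+\tL u=0$. There is $c_0>0$, depending on the scheme only through $C_0$ and the parameters of the modified equation, such that the following holds. Suppose that for some $\tau>0$ and some continuous function $a>0$ on $[0,\tau]$,
\begin{equation}\label{eq:hyp}
[\bU(t+\sigma h,t)u]\le a(\sigma)\norm{u}_X\qquad(0\le\sigma\le\tau,\ \ 0\le t\le T-\sigma h)
\end{equation}
for all $u$, and that
\[
a(\tau)\,b^{2k}\le c_0,\qquad\text{where }b=1+\int_0^\tau a(\sigma)\,d\sigma .
\]
Then $\norm{\bU(t,t')}\le C_b$ for $0\le t'\le t\le T$. Neither $c_0$ nor $C_b$ depends on $X$, $h$, $\dt$, or $\tau$.
\end{proposition}

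The idea is that the scheme differs from the modified equation by $h^{-1}$ times the roughness of the solution, so we must integrate the roughness in time. The modified equation damps roughness at the integrable rate $\kappa$, but this gives no small constant. The hypothesis supplies one.

\begin{proof}
Constants $C$ below are independent of $\tau$ and $a$. Let $\mathbf W_t=\bU(t+\tau h,t)$. We first claim that
\begin{equation}\label{eq:W}
[\mathbf W_tu]\le Cb\big([u]+h\norm{u}_X\big).
\end{equation}
Let $w(t')=E(t',t)\cR u$. By Lemmas \ref{lem:ext} and \ref{lem:E}, $\cN(w(t'))\le C([u]+h\norm{u}_X)$. Duhamel's formula for the scheme reads
\[
\mathbf W_tu=w(t+\tau h)|_X-\int_t^{t+\tau h}\bU(t+\tau h,t')\big(\tL w-\cP w\big)(t')\,dt' .
\]
The first term has roughness at most $\cN(w(t+\tau h))$. Applying (\ref{eq:hyp}) and (\ref{eq:cons}) to the integral proves (\ref{eq:W}).

Now let $u(t)=\bU(t,t_*)u_*$ for a starting time $t_*$, and set
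\[
\Xi(t)=h^{-1}[u(t)]+\norm{u(t)}_X .
\]
The extension $w=\cR u$ satisfies $\partial_tw+\cP w=g$, where
\[
g=\big(\cP w-\cR\cP w\big)+\cR\big(\cP w-\tL u\big).
\]
By Lemma \ref{lem:ext}, $h^p\norm{\cP w}_p\le Ch^{-1}\sum_{l=1}^{2k}h^{p+l}\norm{w}_{p+l}\le Ch^{-1}[u]$. The same lemma and (\ref{eq:cons}) then give $\tn{g}\le C\Xi$. Since $u=w|_X$,
\begin{equation}\label{eq:duh}
u(t)=\Big(E(t,t_*)\cR u_*+\int_{t_*}^tE(t,t')g(t')\,dt'\Big)\Big|_X .
\end{equation}
Fix $t^*\in[t_*,T]$, and let $N=\norm{u_*}_X+\int_{t_*}^{t^*}\Xi$. By (\ref{eq:duh}), (\ref{eq:Sup}), and Lemma \ref{lem:E},
\begin{equation}\label{eq:uN}
\norm{u(t)}_X\le CN\qquad(t_*\le t\le t^*).
\end{equation}

For $F\in H^p(S)$, we can estimate $\mathbf W_t$ on $(E(t,t')F)|_X$ by either (\ref{eq:hyp}) or (\ref{eq:W}). With Lemma \ref{lem:E}, this gives
\[
\big[\mathbf W_t(E(t,t')F)|_X\big]\le C\Big(\omega\Big(\frac{t-t'}h\Big)+bh\Big)\tn{F},\qquad\omega=\min\{a(\tau),b\kappa\}.
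\]
Splitting the integral where $a(\tau)=b\sigma^{-p/(2k)}$ shows that
\[
\int_0^\infty\omega(\sigma)\,d\sigma\le p\big(a(\tau)b^{2k}\big)^{1/p}\le p\,c_0^{1/p}.
\]
Apply $\mathbf W_t$ to (\ref{eq:duh}) and integrate over $t_*\le t\le t^*-\tau h$. By Fubini's theorem, the integral of $h^{-1}[u]$ over $[t_*+\tau h,t^*]$ is at most $C(c_0^{1/p}+b(t^*-t_*))N$. Its integral over the rest of $[t_*,t^*]$ is at most $(b-1)\norm{u_*}_X$, by (\ref{eq:hyp}). Together with (\ref{eq:uN}), this yields
\[
N\le b\norm{u_*}_X+C_1\big(c_0^{1/p}+b(t^*-t_*)\big)N .
\]
Choose $c_0=(4C_1)^{-p}$. If $t^*-t_*\le1/(4C_1b)$, then $N\le2b\norm{u_*}_X$, so $\norm{\bU(t^*,t_*)}\le Cb$ by (\ref{eq:uN}). At most $1+4C_1bT$ such intervals cover $[0,T]$.
\end{proof}

\subsection{Smoothing in Flat Space}

We now work towards (\ref{eq:hyp}), starting with a set $Z\subset\R^d$ and constant coefficients. Let
\[
\cK=(-\Delta)^k+\sum_{i=1}^d\tilde A_i\partial_i,
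\]
where the $\tilde A_i$ are real symmetric matrices of norm at most $\bar A$.

\begin{proposition}\label{prop:flat}
There are $\varepsilon_0,C>0$, depending only on $d$, $k$, $\beta$, $\rho$, and $\bar A$, with the following property. If a linear operator $\bK$ on $\ell^2(Z)^M$ satisfies
\begin{equation}\label{eq:close}
\norm{\bK u-\cK\cI u}_Z\le\varepsilon_0|\cI u|_*\qquad\text{for all }u,
\end{equation}
then, for all $t\ge0$,
\begin{equation}\label{eq:flat}
\norm{e^{-t\bK}u}_Z\le C\norm{u}_Z,\qquad|\cI e^{-t\bK}u|_*\le C\kappa(t)\norm{u}_Z .
\end{equation}
\end{proposition}

The main case is global spline collocation. There, an energy identity controls high frequencies in terms of low ones, and Duhamel's formula controls low frequencies in terms of high ones with a small constant.

\begin{proof}
Let $\bK_\infty u=(\cK\cI u)|_Z$. This operator is bounded, by (\ref{eq:spl}) and Lemma \ref{lem:samp}(a) with $j=m-k$. We first prove (\ref{eq:flat}) for $\bK_\infty$. Let $\norm{u}_Z=1$, let $s(t)=\cI e^{-t\bK_\infty}u$, and write $\Lambda s=\sum c_z\delta_z$. The residual
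\[
g=\partial_ts+\cK s=\cK s-\cI\cK s
\]
belongs to $H^{m-k}$ and vanishes on $Z$. Therefore
\begin{equation}\label{eq:orth}
\int|\xi|^{2m}\,\hat g\cdot\overline{\hat s}=\sum_{z\in Z}g(z)\cdot\overline{c_z}=0 .
\end{equation}
By Lemma \ref{lem:samp}(d), $\norm{s^{\rm hi}}_{m+k}+\norm{\Lambda s^{\rm lo}}_0\le C\norm{c}_Z$. Apply the first estimate of (\ref{eq:spl}) to the values of $\cK s^{\rm hi}\in H^{m-k}$, and the second to $\cK s^{\rm lo}$. This gives
\begin{equation}\label{eq:gc}
\norm{g}_0\le C\norm{c}_Z .
\end{equation}

Let $\delta\in(0,1]$, to be chosen below, and let $\nu=\delta^{2k}$ and $\theta=m/k>1$. Until $\delta$ is fixed, constants do not depend on it. Define
\[
y^2=\int_{|\xi|\le\delta}|\xi|^{4m}|\hat s|^2,\qquad\cE=\int_{|\xi|>\delta}|\xi|^{2m}|\hat s|^2,\qquad\cD=\int_{|\xi|>\delta}|\xi|^{2m+2k}|\hat s|^2 .
\]
Then $\cD\ge\nu\cE$. Lemma \ref{lem:samp}(d), with $j=m$ and with $j=m-k$, gives
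\begin{equation}\label{eq:cED}
\norm{c}_Z^2\le C(\cE+y^2),\qquad\norm{c}_Z^2\le C(\cD+y^2).
\end{equation}
The first-order part of $\cK$ has a skew-Hermitian symbol. So, by (\ref{eq:orth}),
\[
\tfrac12\dot\cE+\cD=\operatorname{Re}\int_{|\xi|>\delta}|\xi|^{2m}\hat g\cdot\overline{\hat s}=-\operatorname{Re}\int_{|\xi|\le\delta}|\xi|^{2m}\hat g\cdot\overline{\hat s}\le\norm{g}_0\,y .
\]
By (\ref{eq:gc}) and (\ref{eq:cED}), the right side is at most $\frac14\cD+Cy^2$. Using those two estimates once more, we find $c_1>0$ such that
\begin{equation}\label{eq:high}
\dot\cE+\nu\cE+c_1\norm{g}_0^2\le Cy^2 .
\end{equation}
The symbol of $e^{-t\cK}$ has norm $e^{-t|\xi|^{2k}}$, and $|\xi|^{2m}e^{-t|\xi|^{2k}}\le C\delta^{2m}(1+\nu t)^{-\theta}$ for $|\xi|\le\delta$. Duhamel's formula therefore gives
\begin{equation}\label{eq:low}
y(t)\le C\delta^{2m}\Big((1+\nu t)^{-\theta}+\int_0^t\big(1+\nu(t-t')\big)^{-\theta}\norm{g(t')}_0\,dt'\Big).
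\end{equation}

Fix a finite time $t^*$, and let $y_*=\sup_{t\le t^*}(1+\nu t)^\theta y(t)$. Since $\cE(0)\le C$, integrating (\ref{eq:high}) gives, for $t\le t^*$,
\begin{equation}\label{eq:int}
\cE(t)+c_1\int_0^te^{-\nu(t-t')}\norm{g(t')}_0^2\,dt'\le C\nu^{-1}(1+y_*)^2(1+\nu t)^{-2\theta}.
\end{equation}
By Cauchy--Schwarz, the integral of $\norm{g}_0$ over $[n/\nu,(n+1)/\nu]\cap[0,t^*]$ is at most $C\nu^{-1}(1+y_*)(1+n)^{-\theta}$. Insert this in (\ref{eq:low}), and use
\[
\sum_{n=0}^{l}(1+l-n)^{-\theta}(1+n)^{-\theta}\le C(1+l)^{-\theta}.
\]
The result is $y_*\le C\delta^{2m-2k}(1+y_*)$. We now fix $\delta$ so that $C\delta^{2m-2k}\le\frac12$. Then $y_*\le1$ for every $t^*$, and (\ref{eq:gc}), (\ref{eq:cED}), and (\ref{eq:int}) give
\[
\norm{g(t)}_0+\norm{s^{\rm hi}(t)}_{m+k}\le C\norm{c(t)}_Z\le C(1+t)^{-m/k}\le C\kappa(t).
\]
Duhamel's formula now shows that $\norm{s(t)}_0\le C$ and $|s^{\rm lo}(t)|_p\le C\kappa+C\kappa*\kappa\le C\kappa(t)$. This proves (\ref{eq:flat}) for $\bK_\infty$.

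For a general $\bK$, which is bounded by (\ref{eq:close}), write
\[
e^{-t\bK}u=e^{-t\bK_\infty}u-\int_0^te^{-(t-t')\bK_\infty}(\bK-\bK_\infty)e^{-t'\bK}u\,dt' .
\]
The continuous function $N(t)=|\cI e^{-t\bK}u|_*$ then satisfies $N\le C\kappa+C\varepsilon_0\,\kappa*N$. For small $\varepsilon_0$, taking the supremum of $N/\kappa$ over finite intervals gives $N\le2C\kappa$. The same formula then bounds $\norm{e^{-t\bK}u}_Z$, since $\kappa$ is integrable.
\end{proof}

\subsection{Stencils of Finite Size}

We next show that RBF-FD satisfies (\ref{eq:close}). Choose stencils $Z_z$ with $Z\cap B(z,R)\subset Z_z\subset Z\cap B(z,KR)$, where $R\ge R_1$. In this subsection, constants depend only on $d$, $k$, $\beta$, $\ell$, $\rho$, and $K$. We begin with an interior estimate.

\begin{lemma}\label{lem:int}
Let $e\in H^{m+k}$ vanish on $Z\cap B(z,R)$. Suppose that $\Lambda e=\mu+F$ in the interior of $B(z,R)$, where $\mu\in\cM$ and $F\in L^2(B(z,R))$. Then, for $|\alpha|\le2k$,
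\[
|\partial^\alpha e(z)|\le C\big(R^{-2m}\norm{e}_{m+k}+\norm{F}_{L^2(B(z,R))}\big).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth function that equals one on $B(0,\frac12)$ and is supported in the open unit ball. Let $\eta_l(y)=\eta(4^l(y-z)/R)$ for $0\le l\le2m$. For $l\ge1$, we have $\eta_l\eta_{l-1}=\eta_l$, so
\[
\Lambda(\eta_le)=\eta_l\mu+\eta_lF+(\Lambda\eta_l-\eta_l\Lambda)(\eta_{l-1}e)-\eta_l\Lambda\big((1-\eta_{l-1})e\big).
\]
The supports in the last term are at least $4^{-l}R$ apart. By the form of the kernel of $\Lambda$ and Young's inequality, its $L^2$ norm is at most $CR^{-2m}\norm{e}_0$. For the commutator, we use
\[
\big||\xi|^{2m}-|\xi'|^{2m}\big|\le C|\xi-\xi'|(1+|\xi-\xi'|)^{2m}(1+|\xi|)^{m-k}(1+|\xi'|)^{m+k}
\]
and $\int|\xi|(1+|\xi|)^{2m}|\hat\eta_l|\le C/R$. Young's inequality on the Fourier side shows that the commutator maps $H^{m+k}$ to $H^{k-m}$ with norm at most $C/R$. Since $\eta_le$ vanishes on all of $Z$, Lemma \ref{lem:spl} gives
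\[
\norm{\eta_le}_{m+k}\le C\big(\norm{F}_{L^2(B(z,R))}+R^{-1}\norm{\eta_{l-1}e}_{m+k}+R^{-2m}\norm{e}_0\big).
\]
Iterate this $2m$ times, and apply the Sobolev inequality, noting that $m+k>2k+d/2$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $u\in\ell^2(Z)$, let $s=\cI u$, and let $\psi_z$ be the stencil interpolant of $u$ on $Z_z$. Then, for $|\alpha|\le2k$,
\[
\Big(\sum_{z\in Z}|\partial^\alpha\psi_z(z)-\partial^\alpha s(z)|^2\Big)^{1/2}\le CR^{-1/2}|s|_* .
\]
\end{proposition}

We would like to apply Lemma \ref{lem:int} to $s-\psi_z$, but $\psi_z$ grows at infinity. We therefore subtract a polynomial and cut off both functions on the scale $R$.

\begin{proof}
Let $\norm{f}_{j,R}^2=\int(R^{-2}+|\xi|^2)^j|\hat f|^2$. Let $\chi_z(y)=\chi((y-z)/R)$, where $\chi$ is smooth, equals one on $B(0,2K)$, and is supported in $B(0,3K)$. Write $s=s_1+s_2$, where $s_2$ contains the frequencies $|\xi|\le1/R$. Let $P_z$ be the Taylor polynomial of $s_2$ of degree $2k$ at $z$, and set
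\[
f_z=\chi_z(s-P_z),\qquad N_z=\norm{f_z}_{m,R}+\norm{f_z}_{m+k,R}.
\]

\emph{Step 1: the size of $f_z$.} We claim that
\begin{equation}\label{eq:Nz}
\Big(\sum_zN_z^2\Big)^{1/2}\le CR^{d/2}(1+R^{p-m})|s|_* .
\end{equation}
Each point lies in the support of $O(R^d)$ cutoffs. So $\sum_z\norm{\chi_zs_1}_{j,R}^2\le CR^d\norm{s_1}_{j,R}^2$, by the product rule for integer $j$ and by interpolation for other $j\ge0$. For $j=m$ and $j=m+k$, comparing weights gives $\norm{s_1}_{j,R}\le C(1+R^{p-m})|s|_*$.

If $\hat F$ is supported in $|\xi|\le1/R$, then $\sum_z\sup_{B(z,3KR)}|F|^2\le C\norm{F}_0^2$. This follows from Lemma \ref{lem:samp}(a), rescaled to a lattice of side $R$, since each cell holds $O(R^d)$ points of $Z$. Apply it to the derivatives of $s_2$ of order at least $p$. With Taylor's theorem, we get, for every integer $i\ge0$,
\[
\Big(\sum_z\sup_{B(z,3KR)}|\nabla^i(s_2-P_z)|^2\Big)^{1/2}\le C_iR^{p-i}|s|_* .
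\]
Hence $(\sum_z\norm{\chi_z(s_2-P_z)}_{j,R}^2)^{1/2}\le CR^{d/2+p-j}|s|_*$ for integer $j$, and for all $j\ge0$ by H\"older's inequality. This proves (\ref{eq:Nz}).

\emph{Step 2: the equation for $f_z$.} Let $\varphi$ be a test function supported in $B(z,R)$. Then $\Lambda\varphi$ decays like $|y|^{-d-2m}$, and its Fourier transform is $O(|\xi|^{2m})$. Since $2k<2m$, it follows that $\int P_z\Lambda\varphi=0$. Therefore
\[
\langle\Lambda f_z,\varphi\rangle=\langle\Lambda s,\varphi\rangle-\int(1-\chi_z)(s-P_z)\Lambda\varphi .
\]
That is, $\Lambda f_z=\Lambda s+F_z$ in the interior of $B(z,R)$, where
\[
\norm{F_z}_{L^2(B(z,R))}\le CR^{d/2}\int_{|y|\ge R}|y|^{-d-2m}|(s-P_z)(z+y)|\,dy .
\]
Apply Lemma \ref{lem:samp}(a), on translates of $Z$, to $s_1$ and to the integral form of the Taylor remainder of $s_2$. Since $\norm{s_1}_m\le CR^p|s|_*$, the $\ell^2$ norm in $z$ of $(s-P_z)(z+y)$ is at most $C(R^p+|y|^p)|s|_*$. As $p<2m$, Minkowski's inequality gives
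\begin{equation}\label{eq:Fz}
\Big(\sum_z\norm{F_z}_{L^2(B(z,R))}^2\Big)^{1/2}\le CR^{d/2+p-2m}|s|_* .
\end{equation}

\emph{Step 3: cutting off the stencil interpolant.} Since $\ell\ge2k$, the function $\psi=\psi_z-P_z=\phi*\mu+P$ is the stencil interpolant of $f_z$ on $Z_z$. By (\ref{eq:ft}), $\int|\xi|^{-2m}|\hat\mu|^2=\langle f_z,\mu\rangle$. Cauchy--Schwarz then gives
\begin{equation}\label{eq:mu}
\int|\xi|^{-2m}|\hat\mu|^2\le N_z^2 .
\end{equation}
Let $\psi^{(1)}$ have Fourier transform $|\xi|^{-2m}\hat\mu$ for $|\xi|>1/R$ and zero otherwise, and let $\psi^{(2)}=\psi-\psi^{(1)}$. Then $\norm{\psi^{(1)}}_{m,R}\le CN_z$. We claim that, for every integer $i\ge0$,
\begin{equation}\label{eq:psi2}
\sup_{B(z,3KR)}|\nabla^i\psi^{(2)}|\le C_iR^{m-d/2-i}N_z .
\end{equation}
For $i>\ell$, this follows from (\ref{eq:ft}), (\ref{eq:mu}), and Cauchy--Schwarz, since $i>m-d/2$. On $Z_z$, we have $|\psi^{(2)}|=|f_z-\psi^{(1)}|\le CR^{m-d/2}N_z$, because $\sup|f|\le CR^{m-d/2}\norm{f}_{m,R}$. The Taylor polynomial of $\psi^{(2)}$ of degree $\ell$ at $z$ therefore obeys the same bound on $Z_z$. By (\ref{eq:norming}), it obeys it on $B(z,R)$. This proves (\ref{eq:psi2}) for $i\le\ell$ as well.

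It follows that $\norm{\chi_z\psi^{(2)}}_{j,R}\le C_jR^{m-j}N_z$ for all $j\ge0$. The function $\tilde\psi=\psi^{(1)}+\chi_z\psi^{(2)}$ equals $\psi$ on $B(z,2KR)$. Using (\ref{eq:mu}) on $|\xi|\le1/R$, we obtain
\[
\norm{\tilde\psi}_0\le CR^mN_z,\qquad\norm{\Lambda\tilde\psi-\mu}_0\le CR^{-m}N_z .
\]
By Lemma \ref{lem:samp}(d) and (\ref{eq:mu}), $\norm{\mu}_{k-m}\le C\norm{\mu}_{-m}\le CN_z$. Hence $\norm{\tilde\psi}_{m+k}\le CR^mN_z$.

\emph{Step 4: conclusion.} The function $e=f_z-\tilde\psi$ equals $s-\psi_z$ on $B(z,R)$, so it vanishes on $Z\cap B(z,R)$. Also, $\norm{e}_{m+k}\le CR^mN_z$. Lemma \ref{lem:int} gives
\[
|\partial^\alpha(s-\psi_z)(z)|\le C\big(R^{-m}N_z+\norm{F_z}_{L^2(B(z,R))}\big).
\]
By (\ref{eq:Nz}) and (\ref{eq:Fz}), the $\ell^2$ norm of the right side is at most $C(R^{d/2-m}+R^{d/2+p-2m})|s|_*$. Both exponents are at most $-\frac12$.
\end{proof}

\subsection{Curved Surfaces and Variable Coefficients}

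Over a time of order $h$, curvature and the variation of the coefficients are small perturbations in the operator norm. This lets us transfer Proposition \ref{prop:flat} to $S$.

\begin{proposition}\label{prop:short}
For suitable thresholds in cases (a) and (b) of Theorem \ref{thm:main}, there is a constant $C_*$ with the following property. For every $\tau>0$, the matrices $\tL$ of Subsection \ref{sub:mod} satisfy (\ref{eq:hyp}) with $a=C_*\kappa$, provided that $h$ and $\lambda$ are small enough, depending on $\tau$.
\end{proposition}

\begin{proof}
Fix the starting time $t$. Below, $o(1)$ tends to zero with $h$ and $\lambda$, for fixed $R$, $\gamma$, $C_G$, and $\tau$, uniformly in all other choices.

Let $\{x_l\}$ be a maximal $\sqrt h$-separated subset of $S$, and write $Q_l=Q_{x_l}$ and $\pi_l=\pi_{x_l}$. Choose smooth real functions $\zeta_l$, supported in $B(x_l,2\sqrt h)$, with $\sum_l\zeta_l^2=1$ on $S$ and with derivatives of order $i$ bounded by $C_ih^{-i/2}$. The balls $B(x_l,5\sqrt h)$ have bounded overlap, and $\pi_l$ distorts distances on $S\cap B(x_l,5\sqrt h)$ by a factor $1+o(1)$. Identify each $x\in X$ in this ball with $z_x=\pi_l(x)/h$. Complete these points to a set $Z_l$ by adding a maximal family of points outside $B(0,4/\sqrt h)$ that keeps the separation at least $\frac12$.

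Call $z_x$ an \emph{inner} point if $x\in B(x_l,3\sqrt h)$. Give each inner point the stencil $\{z_y:y\in X_x\}$, and every other point $z$ the stencil $Z_l\cap B(z,R)$. Proposition \ref{prop:local} applies to these stencils, with $(R/2,2K)$ in place of $(R,K)$.

Let $(\bH^lu)(z)=(-\Delta)^k\psi_z(z)$. In case (a), let $(\bG^lu)(z)=Q_l\nabla\psi_z(z)$. At an inner point, we may choose the basis $Q_x$ within $O(\sqrt h)$ of $Q_l$. Then $z_y-z_x=\pi_x(y)/h+o(1)$ on the stencil. By the uniform continuity noted in Subsection \ref{sub:phs}, the inner rows of $\bH^l$ and $\bG^l$ differ from those of $h^{2k}\bH$ and $h\bG$ by $o(1)$.

In case (b), apply (\ref{eq:Gcons}) to $w(y)=P(\pi_l(y)/h-z_x)$, where $P$ is a monomial of degree at most $2k$. Its $C^p$ norm near $x$ is $O(h^{-2k})$, so $h(\bG w)(x)=Q_l\nabla P(0)+o(1)$. By (\ref{eq:norming}) and duality, any functional on $\Pi_{2k}$ is represented by weights on $Z_l\cap B(z_x,R_1)$ that are bounded by a constant times its norm. We can therefore change each inner row of $h\bG$ by $o(1)$ so that it agrees exactly with $Q_l\nabla$ on $\Pi_{2k}$. Use these rows for $\bG^l$, and at the other points use any bounded, exact weights within distance $R_1$. For $s=\cI u$, Taylor's theorem for $s^{\rm lo}$ and Lemma \ref{lem:samp}(a) for both parts of $s$ give
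\[
\norm{\bG^lu-Q_l\nabla s}_{Z_l}\le C'|s|_*,
\]
where $C'$ depends on $C_G$ but not on $R$ or $\gamma$.

In both cases, let $\bK_l=\bH^l+\gamma^{-1}\sum_iA_i(x_l,t)\bG_i^l$. Conjugation by the constant matrix $\Sigma(x_l,t)^{1/2}$ makes the coefficients symmetric. Proposition \ref{prop:local} then shows that $\bK_l$ satisfies (\ref{eq:close}), for the corresponding operator $\cK$, with $\varepsilon_0$ replaced by
\[
C(1+\gamma^{-1})R^{-1/2}\ \text{ in case (a)},\qquad C(R^{-1/2}+C'\gamma^{-1})\ \text{ in case (b)}.
\]
In case (a), take $\bar A=C/\gamma$ and then choose $R_0(\gamma)\ge2R_1$ large. In case (b), require $\gamma\ge1$, take $\bar A=C$, and then choose $R_0\ge2R_1$ and $\gamma_0(C_G)$ large. Proposition \ref{prop:flat} now applies to every $\bK_l$.

Given $u$ on $X$, extend $\zeta_lu$ by zero to $Z_l$, and set
\[
u_l(\sigma)=e^{-\gamma\sigma\bK_l}(\zeta_lu),\qquad\tilde u(\sigma)=\sum_l\zeta_lu_l(\sigma).
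\]
Then $\tilde u(0)=u$. Since $h^d\sum_l\norm{\zeta_lu}_{Z_l}^2=\norm{u}_X^2$, the splines $s_l=\cI u_l$ satisfy
\begin{equation}\label{eq:sl}
h^d\sum_l\norm{u_l}_{Z_l}^2\le C\norm{u}_X^2,\qquad h^d\sum_l|s_l|_*^2\le C\kappa(\sigma)^2\norm{u}_X^2,
\end{equation}
with $C$ independent of $\tau$. Moreover,
\[
\partial_\sigma\tilde u+h\bL(t+\sigma h)\tilde u=\sum_l\big(h\bL(t+\sigma h)\zeta_l-\gamma\zeta_l\bK_l\big)u_l .
\]
Each matrix in parentheses vanishes outside the inner rows. It has a bounded number of non-zero entries in each row and column, and these entries are $o(1)$ for $\sigma\le\tau$. By bounded overlap and (\ref{eq:sl}), the right side is $o(1)\norm{u}_X$. By (\ref{eq:log}), the same bound holds with $\tL$ in place of $\bL$ on the left. Since $h\tL$ is bounded and $\tau$ is fixed, Gronwall's inequality gives
\[
\norm{\bU(t+\sigma h,t)u-\tilde u(\sigma)}_X\le o(1)\norm{u}_X .
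\]

It remains to bound $[\tilde u]$. Take $w=\sum_l\zeta_l\cdot s_l^{\rm lo}(\pi_l/h)$ in the definition of the roughness. Lemma \ref{lem:samp}(a) gives $\norm{\tilde u-w}_X^2\le Ch^d\sum_l|s_l|_*^2$. When we differentiate $h^pw$ up to $p$ times, each term with fewer than $p$ derivatives on $s_l^{\rm lo}$ has a coefficient $O(\sqrt h)$. Hence
\[
h^{2p}\norm{w}_p^2\le Ch^d\sum_l\big(|s_l|_*^2+h\norm{s_l}_0^2\big).
\]
By (\ref{eq:sl}) and (\ref{eq:spl}), $[\bU(t+\sigma h,t)u]\le(C\kappa(\sigma)+o(1))\norm{u}_X$, with $C$ independent of $\tau$. Take $C_*=C+1$, and let $h$ and $\lambda$ be so small that $o(1)\le\kappa(\tau)$.
\end{proof}

\subsection{Stability and Convergence}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $R$ and $\gamma$ as in Proposition \ref{prop:short}. This determines $C_*$, the constant $C_0$ of Lemma \ref{lem:cons}, and hence $c_0$. For $a=C_*\kappa$, we have $b\le1+2kC_*$ for every $\tau$. Choose $\tau$ so that $C_*\kappa(\tau)(1+2kC_*)^{2k}\le c_0$, and then choose $h_0$ and $\lambda_0$ small. Propositions \ref{prop:crit} and \ref{prop:short} give
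\begin{equation}\label{eq:U}
\norm{\bU(t,t')}\le C\qquad(0\le t'\le t\le T).
\end{equation}
By (\ref{eq:log}), freezing $\tL$ over one step gives
\begin{equation}\label{eq:step}
\norm{r(-\dt\bL(t_n))-\bU(t_{n+1},t_n)}\le C\dt^2/h\le C\dt .
\end{equation}

Write (\ref{eq:pde}) as $\partial_tv=\mathcal F(t,v)$ and (\ref{eq:semi}) as $\dot u=\mathcal F_X(t,u)$. Apply one Runge--Kutta step to (\ref{eq:pde}) itself, starting from $v(t_n)$. Because the method is explicit, its stages $V$ are smooth functions with uniformly bounded derivatives, and $V=v(t_n)+O(\dt)$. By Taylor expansion in $\dt$ and the order conditions, its output is $v(t_{n+1})+O(\dt^{q+1})$, uniformly on $S$.

Let $t=t_n+O(\dt)$, and let $e$ be a function on $X$ with $\max|e|=O(h)$. Then $A_i(x,t,V+e)=A_i(x,t_n,v(t_n))+O(h)$, which compensates for the size $O(1/h)$ of the entries of $\bG$. Also, $\bG V=\nabla_SV+O(h^{2k})$, and $\bH V$ is bounded. Hence, at each $x\in X$,
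\begin{equation}\label{eq:lin}
\big|\mathcal F_X(t,V+e)-\mathcal F(t,V)+\bL(t_n)e\big|\le C\Big(h^{2k-1}+\max_{|y-x|\le Ch}|e(y)|\Big).
\end{equation}
For a linear system, (\ref{eq:lin}) holds without any restriction on $e$.

Let $e^n=u^n-v(t_n)$, and in the nonlinear case suppose that $\max|e^n|\le h$. Subtract the stage equations for $v$ from those for $u$. The matrix $\dt\bL$ is bounded in the maximum norm and in $\norm{\cdot}_X$. So induction over the stages shows that (\ref{eq:lin}) applies to each stage error, and that
\[
\norm{e^{n+1}-r(-\dt\bL(t_n))e^n}_X\le C\dt\big(\norm{e^n}_X+h^{2k-1}+\dt^q\big).
\]
By (\ref{eq:step}), we may replace $r(-\dt\bL(t_n))$ by $\bU(t_{n+1},t_n)$ here. Then (\ref{eq:U}) and the discrete Gronwall inequality give $\norm{e^{n+1}}_X\le C\epsilon$, provided that the restriction holds for $e^0,\dots,e^n$. In the nonlinear case,
\[
\max|e^{n+1}|\le h^{-d/2}\norm{e^{n+1}}_X\le Cch\le h
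\]
if $c$ is small, and the same holds for $e^0$. So the induction continues, which proves (ii). For (i), repeat the argument with the zero solution and the same $\bL$. The stages $V$ then vanish, and so do the terms $h^{2k-1}$ and $\dt^q$.
\end{proof}

\begin{remark}
The case $\dt=0$ of (\ref{eq:U}) is stability of the method of lines. If $\bL$ does not depend on time, it gives $\norm{e^{-t\bL}}\le Ce^{Ct}$ for all $t\ge0$. In particular, the real parts of the eigenvalues of $-\bL$ are bounded above independently of $h$.
\end{remark}

\begin{remark}
Exact tangent planes are not needed. They enter through (\ref{eq:Gcons}), (\ref{eq:Hcons}), and the bound $|Q_x-Q_l|=O(\sqrt h)$ at inner points. All three remain true if $Q_x$ spans a plane at an angle $O(h^{2k})$ from $T_xS$. Such planes can be computed from the point cloud by local polynomial fitting \citep[see][]{cazal05}.
\end{remark}

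\section{Examples}\label{sec:ex}

\subsection{Shallow Water Equations}

On the unit sphere, with velocity $\mathbf u\in\R^3$, depth $\eta>0$, gravity $g$, and Coriolis parameter $f_c$, the shallow water equations have the Cartesian form
\begin{align*}
\partial_t\mathbf u+(\mathbf u\cdot\nabla_S)\mathbf u+g\nabla_S\eta&=-f_c\,x\times\mathbf u-|\mathbf u|^2x,\\
\partial_t\eta+\mathbf u\cdot\nabla_S\eta+\eta\,\nabla_S\cdot\mathbf u&=0 .
\end{align*}
The matrix $\Sigma=\operatorname{diag}(\eta,\eta,\eta,g)$ is a symmetrizer. So Theorem \ref{thm:main} applies on any interval $[0,T]$ on which the solution is smooth and the depth is positive. With the classical fourth-order Runge--Kutta method, the choice $k=2$, $\phi=|z|^5$, $\ell=4$ has error $O(h^3)$. The choice $k=3$, $\phi=|z|^7$, $\ell=6$ has error $O(h^5+\dt^4)$.

\subsection{Unstable Schemes}

Larger stencils alone do not give stability, and hyperviscosity cannot stabilize a gradient of much lower order. Both failures already occur on a uniform grid.

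\begin{proposition}\label{prop:sharp}
Consider transport at unit speed around the unit circle, with equally spaced points and the same stencil pattern at each point. In each case below, for one of the two directions of transport, there is $c>0$ such that $\norm{e^{-t\bL}}\ge e^{ct/h}$ for all $t\ge0$ and all small $h$.
\begin{enumerate}
\item[(i)] $\beta$ is odd, $\bG$ is the RBF-FD gradient, the stencil has offsets $-n,\dots,n+1$, and $0\le\gamma<\gamma_1(n)$. Here $n$ ranges over a certain infinite set, and $\gamma_1(n)>0$.
\item[(ii)] $k\ge2$, $\bG$ is the finite difference formula of order $2k-3$ with offsets $2-k,\dots,k-1$, and $\gamma$ and $R\ge R_1$ are arbitrary.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $h\bL$ is circulant. As $h\to0$, its symbol converges uniformly to $\pm\sum_jg_je^{\ii j\xi}+\gamma H(\xi)$. Here $g_j$ are the derivative weights on the integer stencil, and $H(\xi)=O(\xi^{2k})$ is a trigonometric polynomial. It is enough to show that this limit has negative real part somewhere.

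In case (ii), the formula is not exact for $z^{2k-2}$, since the nodal polynomial has a simple zero at the origin. So $\sum g_j\cos j\xi=c'\xi^{2k-2}+O(\xi^{2k})$ with $c'\ne0$. This dominates $\gamma H$ for small $\xi$.

In case (i), it suffices to show that $g_{n+1}\ne0$ for infinitely many $n$, because then $\sum g_j\cos j\xi$ is not identically zero. Let $\phi=|z|^\beta$ and $\mu=\sum g_j\delta_j+\delta_0'$. The transposed interpolation equations say that $(g,P)$ is the unique pair, with $P\in\Pi_\ell$, such that $\mu$ annihilates $\Pi_\ell$ and $\Psi=\phi*\mu+P$ vanishes on the stencil.

Suppose that $g_{n+1}=0$ for all large $n$. For such $n$, the pair also solves the equations on $\{-n,\dots,n\}$, so $g$ and $\Psi$ are odd by uniqueness. Then $\Psi(-n-1)=0$, and the pair solves the equations on $\{-n-1,\dots,n+1\}$. By induction, one pair serves for all large $n$, so $\Psi$ vanishes on $\mathbb Z$. Let $j\ge1$ be the largest index with $g_j\ne0$. On $[j,\infty)$, $\Psi$ is a polynomial, so it is zero there. On $[j-1,j]$, it therefore equals $2g_j(j-z)^\beta$. This contradicts $\Psi(j-1)=0$.
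\end{proof}

By part (i), the factor $h^{2k-1}$ in (\ref{eq:semi}) cannot be replaced by $o(h^{2k-1})$ in Theorem \ref{thm:main}, however large the threshold on the stencil radius is taken. In particular, the scaling $h^{2k}$ is not sufficient in general.

\section{Conclusions}

We have shown that polyharmonic RBF-FD with hyperviscosity is stable for hyperbolic systems on closed surfaces, and that it converges to smooth solutions at the order of its truncation error (Theorem \ref{thm:main}). The scheme is sparse and explicit, has arbitrarily high order, and needs no mesh, quadrature rule, or oversampling. The scaling of the hyperviscosity is the smallest that works in general (Proposition \ref{prop:sharp}). The criterion behind the proof (Proposition \ref{prop:crit}) is not tied to RBFs, and it reduces the stability of any scheme satisfying (\ref{eq:cons}) to an estimate over a time of order $h$.

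Several questions remain. We have not computed the thresholds on the stencil radius, so the theorem does not certify a particular stencil size used in practice. We assume a gradient of order $2k$ and show that order $2k-3$ can fail, which leaves two orders undecided. Finally, the analysis does not cover surfaces with boundary, strongly graded point clouds, or solutions with shocks.

\begin{thebibliography}{99}

\bibitem[Arnold and Wendland(1983)]{arnol83}
D.~N. Arnold and W.~L. Wendland. On the asymptotic convergence of collocation methods. \emph{Math. Comp.}, 41:349--381, 1983.

\bibitem[Cattaneo et~al.(2026)]{catta26}
A.~Cattaneo, M.~K. Ballard, R.~M. Kirby, G.~B. Wright, and V.~Shankar. KernelPack-JAX: a meshless differentiable GPU framework for node generation and forward and inverse PDE problems. arXiv:2610.25484, 2026.

\bibitem[Cazals and Pouet(2005)]{cazal05}
F.~Cazals and M.~Pouet. Estimating differential quantities using polynomial fitting of osculating jets. \emph{Comput. Aided Geom. Design}, 22:121--146, 2005.

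\bibitem[Demanet(2006)]{deman06}
L.~Demanet. Painless, highly accurate discretizations of the Laplacian on a smooth manifold. Technical report, Stanford University, 2006.

\bibitem[Duchon(1977)]{ducho77}
J.~Duchon. Splines minimizing rotation-invariant semi-norms in Sobolev spaces. In \emph{Constructive Theory of Functions of Several Variables}, Lecture Notes in Math. 571, pages 85--100. Springer, 1977.

\bibitem[Erb et~al.(2023)]{erb23}
W.~Erb, T.~Hangelbroek, F.~J. Narcowich, C.~Rieger, and J.~D. Ward. Highly localized RBF Lagrange functions for finite difference methods on spheres. arXiv:2302.08470, 2023.

\bibitem[Flyer and Wright(2007)]{flyer07}
N.~Flyer and G.~B. Wright. Transport schemes on a sphere using radial basis functions. \emph{J. Comput. Phys.}, 226:1059--1084, 2007.

\bibitem[Flyer et~al.(2012)]{flyer12}
N.~Flyer, E.~Lehto, S.~Blaise, G.~B. Wright, and A.~St-Cyr. A guide to RBF-generated finite differences for nonlinear transport: shallow water simulations on a sphere. \emph{J. Comput. Phys.}, 231:4078--4095, 2012.

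\bibitem[Flyer et~al.(2016)]{flyer16}
N.~Flyer, G.~A. Barnett, and L.~J. Wicker. Enhancing finite differences with radial basis functions: experiments on the Navier--Stokes equations. \emph{J. Comput. Phys.}, 316:39--62, 2016.

\bibitem[Fornberg and Lehto(2011)]{fornb11}
B.~Fornberg and E.~Lehto. Stabilization of RBF-generated finite difference methods for convective PDEs. \emph{J. Comput. Phys.}, 230:2270--2285, 2011.

\bibitem[Gunderman et~al.(2020)]{gunde20}
D.~Gunderman, N.~Flyer, and B.~Fornberg. Transport schemes in spherical geometries using spline-based RBF-FD with polynomials. \emph{J. Comput. Phys.}, 408:109256, 2020.

\bibitem[Hangelbroek et~al.(2010)]{hange10}
T.~Hangelbroek, F.~J. Narcowich, and J.~D. Ward. Kernel approximation on manifolds I: bounding the Lebesgue constant. \emph{SIAM J. Math. Anal.}, 42:1732--1760, 2010.

\bibitem[Hangelbroek et~al.(2026)]{hange26}
T.~Hangelbroek, C.~Rieger, and G.~B. Wright. Kernel approximation beyond the native space -- with applications to approximation on manifolds. arXiv:2606.28564, 2026.

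\bibitem[Hicken et~al.(2024)]{hicke24}
J.~Hicken, G.~Yan, and S.~Kaur. Constructing stable, high-order finite-difference operators on point clouds over complex geometries. arXiv:2409.00809, 2024.

\bibitem[Kreiss(1964)]{kreis64}
H.-O. Kreiss. On difference approximations of the dissipative type for hyperbolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:335--353, 1964.

\bibitem[Lowery et~al.(2026)]{lower26}
M.~Lowery, G.~B. Wright, and V.~Shankar. A high-order, meshless, Lagrangian--Eulerian RBF-FD method for advection--diffusion--reaction on moving manifolds. arXiv:2608.19384, 2026.

\bibitem[Matveev(1992)]{matve92}
O.~V. Matveev. Spline interpolation of functions of several variables and bases in Sobolev spaces. \emph{Trudy Mat. Inst. Steklov.}, 198:125--152, 1992.

\bibitem[Narcowich et~al.(2005)]{narco05}
F.~J. Narcowich, J.~D. Ward, and H.~Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. \emph{Math. Comp.}, 74:743--763, 2005.

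\bibitem[Platte and Driscoll(2006)]{platt06}
R.~B. Platte and T.~A. Driscoll. Eigenvalue stability of radial basis function discretizations for time-dependent problems. \emph{Comput. Math. Appl.}, 51:1251--1268, 2006.

\bibitem[Shankar and Fogelson(2018)]{shank18}
V.~Shankar and A.~L. Fogelson. Hyperviscosity-based stabilization for radial basis function-finite difference (RBF-FD) discretizations of advection--diffusion equations. \emph{J. Comput. Phys.}, 372:616--639, 2018.

\bibitem[Shankar et~al.(2020)]{shank20}
V.~Shankar, G.~B. Wright, and A.~Narayan. A robust hyperviscosity formulation for stable RBF-FD discretizations of advection-diffusion-reaction equations on manifolds. \emph{SIAM J. Sci. Comput.}, 42:A2371--A2401, 2020.

\bibitem[Strang(1964)]{stran64}
G.~Strang. Accurate partial difference methods II. Non-linear problems. \emph{Numer. Math.}, 6:37--46, 1964.

\bibitem[Taylor(1981)]{taylo81}
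M.~E. Taylor. \emph{Pseudodifferential Operators}. Princeton University Press, 1981.

\bibitem[Tominec et~al.(2021)]{tomin21}
I.~Tominec, M.~Nazarov, and E.~Larsson. Stability estimates for radial basis function methods applied to time-dependent hyperbolic PDEs. arXiv:2110.14548, 2021.

\bibitem[Venn and Ruuth(2024)]{venn24}
D.~R. Venn and S.~J. Ruuth. Underdetermined Fourier extensions for surface partial differential equations. arXiv:2401.04328, 2024.

\bibitem[Warming and Hyett(1974)]{warmi74}
R.~F. Warming and B.~J. Hyett. The modified equation approach to the stability and accuracy analysis of finite-difference methods. \emph{J. Comput. Phys.}, 14:159--179, 1974.

\bibitem[Wendland(2004)]{wendl04}
H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2004.

\bibitem[Wright et~al.(2022)]{wrigh22}
G.~B. Wright, A.~M. Jones, and V.~Shankar. MGM: a meshfree geometric multilevel method for systems arising from elliptic equations on point cloud surfaces. arXiv:2204.06154, 2022.

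\end{thebibliography}
\end{document}
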